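# A short proof of the Liz–Tkachenko–Trofimchuk global stability criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liz, Tkachenko and Trofimchuk found a sharp condition for global attractivity in $x'(t)=-\delta x(t)+f(t,x_t)$ when $f$ satisfies a rational Yorke condition. Their proof divides the parameter set into several regions and rests on long explicit computations. We give a short, elementary proof of the whole theorem, including sharpness. The main estimate follows from the tangent-line inequality for a parabola and one application of Jensen's inequality.

## 1. Introduction

Let $\delta,h>0$ and $\mathcal C=C[-h,0]$. Write $x_t(s)=x(t+s)$ and $\mathcal M(\phi)=\max\{0,\max\phi\}$. We consider
$$x'(t)=-\delta x(t)+f(t,x_t)\tag{1}$$
under the following hypotheses **(H)**.

**(H1)** The functional $f:\mathbb R\times\mathcal C\to\mathbb R$ satisfies the Carathéodory conditions. For each $q\in\mathbb R$ there is $\vartheta(q)\ge0$ such that $f(t,\phi)\le\vartheta(q)$ for almost every $t$ whenever $\phi\ge q$.

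**(H2)** There are $a<0$ and $b\ge0$ such that
$$f(t,\phi)\ge\frac{a\mathcal M(\phi)}{1+b\mathcal M(\phi)}\quad\text{for all }\phi,\qquad
f(t,\phi)\le\frac{-a\mathcal M(-\phi)}{1-b\mathcal M(-\phi)}\quad\text{if }b\mathcal M(-\phi)<1.$$

The null set in (H1) can be taken independent of $\phi$, because $f$ is continuous in $\phi$ and $\mathcal C$ is separable. A solution is a continuous function on $[\alpha-h,\omega)$ that is locally absolutely continuous on $[\alpha,\omega)$ and satisfies (1) almost everywhere there. The stability condition is
$$-\frac{\delta}{a}\,e^{-h\delta}>\ln\frac{a^2-a\delta}{a^2+\delta^2}.\tag{2}$$

**Theorem** (Liz, Tkachenko and Trofimchuk [6, Theorem 1.1]). *Assume* (H), *and let $x:[\alpha-h,\omega)\to\mathbb R$ be a solution of* (1) *on its maximal interval of existence.*

*(i) We have $\omega=+\infty$. If $b>0$, then $x$ is bounded.*

*(ii) If* (2) *holds, then $x$ is bounded and $x(t)\to0$ as $t\to\infty$.*

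*(iii) For every triple $a<0$, $\delta>0$, $h>0$ violating* (2), *there is an $f$ satisfying* (H) *for which the zero solution of* (1) *is not asymptotically stable.*

In [6], $\delta>0$ and $b>0$ are standing assumptions, and the case $b=0$ and part (iii) are quoted from [3]. We prove all of these statements here. For $b=0$ there is no unconditional boundedness, since (H) then includes unstable linear equations.

### Previous results

As $\delta\to0$, condition (2) becomes the $3/2$-condition of Myshkis [8], Wright [9] and Yorke [10]. Ivanov, Liz and Trofimchuk [3] found (2) for $b=0$ and proved that it is sharp. Rational bounds for $\delta=0$ were treated in [4, 7], and a related criterion for population models is in [5]. For autonomous equations with $\delta=0$ and decreasing feedback with negative Schwarzian, $3/2$ was recently improved to $37/24$ by a computer-assisted argument [1].

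For $\delta,b>0$, the only proof of the theorem that I know is the one in [6]. It treats four parameter regions separately, using the Schwarzian derivative and two implicitly defined interval maps. These maps are estimated in an appendix of eleven lemmas, which includes sign checks for polynomials of degree nine with coefficients of up to ten digits.

### What is new

The contribution is the proof. If $M$ and $N$ are the asymptotic upper and lower amplitudes of a solution that does not tend to zero, we show that
$$\frac1N>\frac1M+\kappa b\qquad\text{and}\qquad\frac1M>\frac1N-\kappa b$$
for one constant $\kappa$, which is absurd. Both inequalities come from Lemma 1, which covers all parameters and both signs of the solution.

Several ingredients are inherited. Estimating a solution from its last zero is the classical method of [8, 9, 10]. Comparison with a Möbius map and the use of Jensen's inequality appear in [4, 6]. The integral (7) and the bound (8) below have counterparts in [6, §§4.2, 6.2].

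Two new steps remove the computations:

1. The integral (7) is never evaluated. A substitution compares its integrand pointwise with that of the linear problem at the critical delay.
2. Large amplitudes need no separate estimate. Jensen's inequality reduces them to the endpoint of the range covered by the first step.

Beyond calculus and Gronwall's inequality, we use only local existence: under the Carathéodory conditions, (1) has a local solution for every initial time and every initial function in $\mathcal C$ [2, Chapter 2].

### Normalization

Rescaling time replaces $(\delta,a,h)$ by $(1,a/\delta,\delta h)$ and leaves $b$ unchanged. So let $\delta=1$, and put
$$c=-a,\qquad \mu=\frac1c,\qquad \theta=e^{-h},\qquad Q(w)=w^2+\mu w .$$
Condition (2) becomes
$$\theta>\theta_0:=c\ln\frac{c^2+c}{c^2+1}=\int_1^c\frac{dw}{Q(w)}.\tag{3}$$
Increasing $c$ preserves (H2), and $\theta_0\to0$ as $c\downarrow1$. In proving (ii) we may therefore assume that $c>1$. **In Sections 2 and 3 we assume $c>1$ and (3).**

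## 2. The key inequality

For $p<1$ and $0\le u<1$, define
$$G_p(u)=\frac1{\max\left\{1,\ p+\dfrac{\mu u}{1-u}\right\}},\qquad
\nu(p)=\max_{\theta\le U\le1}\ \frac1U\int_\theta^U G_p(u)\,du .$$
Clearly $0<\nu(p)<1$. The function $\nu$ is continuous, since $|G_p-G_{p'}|\le|p-p'|$. We shall see in Section 3 that $\nu$ controls how far a solution can overshoot zero.

**Lemma 1.** *There is $\beta>0$, depending only on $c$, such that*
$$\frac1{\nu(p)}>c+\beta p\qquad\text{for all }p<1 .$$

*Proof.* Set
$$B(w)=\mu\,Q(w)\int_1^w\frac{ds}{Q(s)^2},\qquad\beta=B(c).$$
Then
$$B(1)=0,\qquad QB'=Q'B+\mu.\tag{4}$$
Since $Q(s)\ge s^2$ and $Q(c)=c^2+1$, we have $\beta\le\mu(c^2+1)/3<2c/3$. Since $1/Q(w)\ge w^{-2}-\mu w^{-3}$, condition (3) gives $\theta\ge1-\mu-\mu/2$, that is, $1-\theta\le 3/(2c)$. Hence
$$\beta<\frac1{1-\theta}.\tag{5}$$

Fix $p<1$, write $\nu=\nu(p)$, and let $U\in(\theta,1]$ attain the maximum defining $\nu$. Define $p_*<1$ by
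$$p_*+\frac{\mu\theta}{1-\theta}=1.\tag{6}$$

*Case 1: $p\le p_*$.* Here $G_p=1$ on $[0,\theta]$, so
$$\theta=\int_0^U(G_p-\nu)\,du\le\int_0^1(G_p-\nu)_+\,du=\int_\nu^1\operatorname{meas}\{u:G_p(u)>v\}\,dv .$$
For $z>1$, we have $G_p(u)>1/z$ exactly when $u<(z-p)/(z-p+\mu)$. Substituting $v=1/z$ gives
$$\theta\le\int_1^{1/\nu}\frac{dz}{H(z)},\qquad\text{where } H(z)=z^2+\frac{\mu z^2}{z-p}.\tag{7}$$
For $z\ge1$,
$$H(z)=Q(z)+\mu p+\frac{\mu p^2}{z-p}\ \ge\ Q(z)+\mu p.\tag{8}$$

Put $Z(w)=w+pB(w)$. Wherever $Z(w)\ge1$, it follows from (8), the convexity of $Q$, and (4) that
$$H(Z(w))\ \ge\ Q(w)+pB(w)Q'(w)+\mu p\ =\ Q(w)Z'(w).\tag{9}$$

Suppose that $1/\nu\le c+\beta p=Z(c)$. Then $Z(c)>1=Z(1)$. Let $w_1$ be the last point of $[1,c]$ at which $Z=1$, so that $Z\ge1$ on $[w_1,c]$. By (7) and (9),
$$\theta\le\int_1^{Z(c)}\frac{dz}{H(z)}=\int_{w_1}^c\frac{Z'(w)}{H(Z(w))}\,dw\le\int_{w_1}^c\frac{dw}{Q(w)}\le\theta_0 .$$
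(The substitution does not require $Z$ to be monotone.) This contradicts (3).

*Case 2: $p>p_*$.* Let $d=p-p_*$. By (6), $1/G_p=1/G_{p_*}+d$ on $[\theta,1)$. Thus $G_p=\psi(G_{p_*})$ there, where $\psi(y)=y/(1+dy)$ is concave for $y\ge0$. Put
$$\ell=\frac{U-\theta}{U}\le1-\theta,\qquad I=\frac1U\int_\theta^UG_{p_*}(u)\,du\le\nu(p_*).$$
Jensen's inequality gives $\nu\le\ell\,\psi(I/\ell)$. Using Case 1 at $p_*$ and (5), we get
$$\frac1\nu\ \ge\ \frac1I+\frac d\ell\ \ge\ \frac1{\nu(p_*)}+\frac d{1-\theta}\ >\ c+\beta p_*+\beta d\ =\ c+\beta p.\qquad\blacksquare$$

The choice of $B$ has a simple explanation. Formulas (7) and (8) point to the Riccati problem $W'=Q(W)+\mu p$, $W(0)=1$. Its right-hand side is convex in $(W,p)$, so one expects the solution to lie above its linearization in $p$. Equation (4) is the variational equation for $\partial W/\partial p$ at $p=0$, with $W$ as the independent variable.

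## 3. One swing of a solution

In this section $b$ may have either sign. For $K\ge0$ with $1+bK>0$, put
$$g_b(K)=\frac{cK}{1+bK},\qquad \Gamma_b(K)=g_b(K)\;\nu\!\left(\frac{bK}{1+bK}\right).$$
Both functions are continuous and vanish at $0$, and $g_b$ is increasing. For $K>0$, write
$$A=g_b(K),\qquad p=\frac{bK}{1+bK}=\mu bA<1 .$$
Dividing the inequality of Lemma 1 by $A$ gives
$$\frac1{\Gamma_b(K)}>\frac1K+\kappa b,\qquad\text{where }\kappa=1+\mu\beta>1.\tag{10}$$

**Lemma 2.** *Let $K>0$, $1+bK>0$ and $t\ge T$. Let $x$ be continuous with $x\le K$ on $[T-3h,t]$. Suppose that on $[T-2h,t]$ it is absolutely continuous and satisfies*
$$x'(s)+x(s)\ge-g_b(\mathcal M(x_s))\quad\text{a.e.}\tag{11}$$
*Then*
$$-x(t)\le\max\{\Gamma_b(K),\ -e^{T-t}x(T)\}.$$

*Proof.* We may assume $x(t)<0$. If $x$ has no zero in $[T-h,t]$, then $\mathcal M(x_s)=0$ for $s\in[T,t]$. So $e^sx(s)$ is nondecreasing on $[T,t]$, and the claim follows.

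Otherwise, translate time so that the last zero of $x$ in $[T-h,t]$ is $0$. On $[-h,0]$ we have $(e^sx(s))'\ge-Ae^s$. Integrating from $s$ to $0$ gives
$$x(s)\le A(e^{-s}-1),\qquad -h\le s\le0 .$$
Let $t_1=\min\{t,h\}$. Since $x\le0$ on $[0,t]$, we have $\mathcal M(x_s)=0$ for $t_1<s\le t$, and
$$\mathcal M(x_s)\le y(s):=\min\{K,\ A(e^{h-s}-1)\}\qquad\text{for }0<s<t_1 .$$
From $1/g_b(y)=\mu b+\mu/y$ we obtain
$$\frac A{g_b(y(s))}=\max\left\{1,\ p+\frac\mu{e^{h-s}-1}\right\}=\frac1{G_p(e^{s-h})}.$$
Now multiply (11) by $e^s$ and integrate over $[0,t]$. With $u=e^{s-h}$ and $U=e^{t_1-h}$,
$$-x(t)\le Ae^{-t}\int_0^{t_1}e^s\,G_p(e^{s-h})\,ds\le\frac AU\int_\theta^UG_p(u)\,du\le A\,\nu(p)=\Gamma_b(K).\qquad\blacksquare$$

## 4. Proof of the theorem

From now on $b\ge0$ is the constant in (H2). That hypothesis implies that a solution $x$ satisfies (11). It also implies that $-x$ satisfies (11) with $-b$ in place of $b$, as long as $b\mathcal M(-x_s)<1$.

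### Part (i)

If $b>0$, then $f\ge-c/b$. The formula
$$x(t)=e^{\alpha-t}x(\alpha)+\int_\alpha^te^{s-t}f(s,x_s)\,ds$$
first gives $x\ge q:=\min\{\min x_\alpha,\,-c/b\}$. By (H1), it then gives $x(t)\le\max\{x(\alpha),\vartheta(q)\}$ for $t\ge\alpha$. So $x$ and $x'$ are bounded.

If $b=0$, then $|f(t,\phi)|\le c\|\phi\|$, and Gronwall's inequality bounds $x$ and $x'$ on bounded intervals.

In either case, if $\omega$ were finite, $x$ would extend continuously to $\omega$. Local existence would then continue it past $\omega$. Hence $\omega=+\infty$.

### Part (ii)

*Boundedness.* This step is needed only for $b=0$, but we state it for all $b\ge0$ because it also gives stability. Given $K>0$, define $L$ by $1/L=1/K+\kappa b$. Then $bL<1$, and (10) gives
$$\Gamma_b(K)<L,\qquad\Gamma_{-b}(L)<K.$$
If $-L<x<K$ on $[\alpha-h,\alpha+2h]$, then these inequalities hold for all later times. Indeed, at a first exit time $t$, Lemma 2 applied to $x$ and to $-x$ with $T=\alpha+2h$ would give $-x(t)<L$ and $x(t)<K$. When $b=0$ we may take $L=K$ arbitrarily large, so $x$ is bounded.

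*Convergence.* The numbers
$$M=\max\Bigl\{0,\ \limsup_{t\to\infty}x(t)\Bigr\},\qquad N=\max\Bigl\{0,\ \limsup_{t\to\infty}(-x(t))\Bigr\}$$
are finite. Take $K>M$, apply Lemma 2 with $T$ large, and let $t\to\infty$. This gives $N\le\Gamma_b(K)$. Letting $K\downarrow M$, we get $N\le\Gamma_b(M)$. By (10),
$$N>0\quad\Longrightarrow\quad M>0\ \text{ and }\ \frac1N>\frac1M+\kappa b.\tag{12}$$
In particular $bN<1$, because $\kappa>1$.

So the same argument applies to $-x$, with parameter $-b$ and any bound $L>N$ such that $bL<1$. It gives $M\le\Gamma_{-b}(N)$, and hence
$$M>0\quad\Longrightarrow\quad N>0\ \text{ and }\ \frac1M>\frac1N-\kappa b.\tag{13}$$
If either of $M,N$ is positive, then both are, and (12) contradicts (13). Therefore $M=N=0$, that is, $x(t)\to0$.

### Part (iii)

As in the classical examples (see [3, 8, 10]), we use a linear equation with a periodic delay.

Suppose that $\theta\le\theta_0$. Then $\theta_0>0$, so $c>1$ and $\theta_0<\int_1^cw^{-2}\,dw=1-\mu$. Put
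$$h_0=-\ln\theta_0\le h,\qquad\sigma=\mu\theta_0,\qquad P=h_0+\sigma .$$
Then
$$0<\sigma<\mu<1-\theta_0\le h_0,\qquad e^\sigma=\frac{c^2+c}{c^2+1}.$$
Let $\tau$ be the $P$-periodic function with $\tau(t)=\min\{t,h_0\}$ on $[0,P)$. The functional
$$f(t,\phi)=-c\,\phi(-\tau(t))$$
satisfies (H) with $a=-c$ and $b=0$.

Solve (1) on $[0,P]$ with $x(0)=1$. On $[0,h_0]$ the equation is $x'=-x-c$, so $x(t)=(1+c)e^{-t}-c$. On $[h_0,P)$ it is $x'(t)=-x(t)-cx(t-h_0)$. Since $\sigma<h_0$,
$$\begin{aligned}
e^\sigma x(P)&=x(h_0)-c\int_0^\sigma e^sx(s)\,ds\\
&=(1+c)\theta_0-c-c(1+c)\sigma+c^2(e^\sigma-1)\\
&=c^2e^\sigma-(c^2+c)\;=\;-e^\sigma .
\end{aligned}$$
Thus $x(P)=-x(0)$, and the rule $x(t+P)=-x(t)$ extends $x$ to a nonzero periodic solution on $\mathbb R$. Every multiple $\varepsilon x$ is also a solution, so zero is not asymptotically stable. $\blacksquare$

## 5. Two complements

**Stability.** By (H2), $|f(t,\phi)|\le2c\|\phi\|$ whenever $b\|\phi\|\le1/2$. By Gronwall's inequality, solutions with small initial data stay small on $[\alpha-h,\alpha+2h]$, uniformly in $\alpha$. Under (2), the boundedness step in part (ii) then keeps them small forever. So zero is uniformly stable, and hence globally asymptotically stable.

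**The exact threshold for fixed $b>0$.** *For fixed $b>0$, all solutions of all equations satisfying* (H) *tend to zero if and only if $\theta\ge\theta_0$.* The analogous fact for $\delta=0$ is in [7].

Suppose first that $\theta=\theta_0$. Then $c>1$ and $\theta<1-\mu$, so $p_*>0$. For $p\ne0$, inequalities (8) and (9) are strict, so the proof of Lemma 1 remains valid for every $p\ne0$. When $b>0$, these are the only values at which Lemma 1 is used in part (ii).

Suppose now that $\theta<\theta_0$. By continuity, choose $c'\in(1,c)$ for which (3) still fails, and let $\tau$ be the delay constructed in part (iii) for $c'$. Choose $\eta>0$ with $c'(1+b\eta)\le c$, and put $\chi(y)=\max\{-\eta,\min\{y,\eta\}\}$. Then $f(t,\phi)=-c'\chi(\phi(-\tau(t)))$ satisfies (H) with $a=-c$ and the given $b$. All sufficiently small multiples of the periodic solution for $c'$ solve the resulting equation.
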